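\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\proof}{{\sl Proof.}\hspace{5pt}}
\newcommand{\qed}{\hfill $\Box$ \bigskip}
\newcommand{\ind}{\mathrm{ind\,}}
\newcommand{\codim}{\mathrm{codim\,}}
\newcommand{\graf}{\mathrm{graph\,}}
\newcommand{\ran}{\mathrm{ran\,}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fp}{\mathrm{Fp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}

\numberwithin{equation}{section}

\title{Fredholm pairs and finite dimensional Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

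\maketitle

\section*{Introduction}

Fredholm pairs of subspaces of a Hilbert space occur in elliptic boundary value problems (see \cite{bw93}), in the theory of loop groups (see \cite{ps86}), and in infinite dimensional Morse theory. Abbondandolo and Majer \cite[Theorem 2.2]{am09} proved that the components of the space of Fredholm pairs of infinite dimensional subspaces are homeomorphic to each other, and homotopy equivalent to $BU$ in the complex case, to $BO$ in the real one. This note gives a short proof of their theorem.

The original proof goes through the Calkin algebra. It uses the lifting of idempotents, the Bartle--Graves selection theorem, several fibrations, and Palais' theorem \cite{pal65} on the group of invertible compact perturbations of the identity (see \cite{ep05} for a Lagrangian version, and \cite[Chapter 8]{dsw23} for a textbook treatment by exact homotopy sequences). For complex scalars, Prokhorova \cite{pro21} treats the Fredholm Grassmannian, in which one member of the pair is fixed. She compares it with the space of Fredholm operators by a gluing theorem of tom Dieck, and then applies the Atiyah--J\"anich theorem. None of these results is used here.

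\medskip

We deform the Fredholm Grassmannian into a union of finite dimensional Grassmannians by the single formula
\[
h_t(V) = A_t\bigl(B_t^{-1}V\bigr),
\]
where $A_t$ and $B_t$ are diagonal operators whose entries come from a partition of unity. The inductive limit of these Grassmannians is $BU$, or $BO$, and $h_1$ is a homotopy inverse of its inclusion. The verification is linear algebra: it involves no bundles, homotopy groups or spectral theory. The same deformation preserves the Grassmannian of compact perturbations of a subspace, so it also proves the other theorem of that paper, \cite[Theorem 3.3]{am09}.

\medskip

The closest earlier argument that we know is due to Cibotaru \cite{cib09}, and concerns the Lagrangian Grassmannian and odd K-theory. He filters that space by open sets attached to a flag, shows by symplectic reduction that each of them is a vector bundle over a finite dimensional Lagrangian Grassmannian, and passes to the limit. Our open sets are the analogues of his, and $h_1$ interpolates between the corresponding reduction maps. It is the interpolation that makes both the bundle structure and the limit argument unnecessary. Letting the level of a finite dimensional approximation vary with the point is an idea used by Palais \cite{pal65} for open subsets of Banach spaces. The finite dimensional Grassmannians are those of \cite[Chapter 7]{ps86}; see also \cite[Proposition 4.5]{sz26} for a recent weak equivalence of the same kind.

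\medskip

To let the second member of the pair move we use, as in \cite{am09}, that the subspaces of infinite dimension and codimension form a contractible space. This is a standard consequence of Kuiper's theorem \cite{kui65}, and a reader who accepts it may skip the appendix, where we prove it directly by the same type of deformation. Two general theorems of topology are quoted, both only for this step: the triviality of principal bundles over a contractible paracompact base, and Whitehead's theorem for metrizable Banach manifolds.

\section{Images and preimages of closed subspaces}

Throughout, $H$ is a separable Hilbert space of infinite dimension over $\K=\mathbb{R}$ or $\mathbb{C}$. The algebra $\mathrm{L}(H)$ of bounded operators and its group of units $\mathrm{GL}(H)$ carry the norm topology. We write $P_V$ for the orthogonal projector onto a closed subspace $V$, and $\Gr(H)$ for the set of closed subspaces, with the metric $\|P_V-P_W\|$. Those of infinite dimension and codimension form the subset $\Gr_{\infty,\infty}(H)$.

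An operator $T\in\mathrm{L}(H)$ is {\em bounded below on} $V$ if $\|Tv\|\geq c\|v\|$ for some $c>0$ and all $v\in V$; in this case $TV$ is closed. It is {\em transverse to} $V$ if $\ran T+V=H$. The symbol $T^{-1}V$ denotes the preimage of $V$, whether or not $T$ is invertible.

\begin{lem}
\label{cont}
In $\mathrm{L}(H)\times \Gr(H)$:
\begin{enumerate}
\item the pairs $(T,V)$ with $T$ bounded below on $V$ form an open set, on which $(T,V)\mapsto TV$ is continuous;
\item the pairs $(T,V)$ with $T$ transverse to $V$ form an open set, on which $(T,V)\mapsto T^{-1}V$ is continuous.
\end{enumerate}
\end{lem}

\proof
The positive operator $P_VT^*TP_V+P_{V^\perp}$ has the quadratic form $\|TP_Vx\|^2+\|P_{V^\perp}x\|^2$, so it is invertible exactly when $T$ is bounded below on $V$. In this case
\begin{equation}
\label{proj}
P_{TV}=TP_V\,\bigl(P_VT^*TP_V+P_{V^\perp}\bigr)^{-1}P_VT^*,
\end{equation}
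because the right-hand side fixes $Tv$ for $v\in V$ and vanishes on $(TV)^\perp$. This proves (i).

Transversality means that $P_{V^\perp}T:H\rightarrow V^\perp$ is onto, that is, $T^*$ is bounded below on $V^\perp$. Since $T^{-1}V=(T^*V^\perp)^\perp$, (ii) follows from (i).
\qed

\paragraph{Nearby subspaces.}
Fix $W'\in\Gr(H)$. The operator
\begin{equation}
\label{near}
L_W:=P_WP_{W'}+P_{W^\perp}P_{{W'}^\perp}
\end{equation}
depends continuously on $W$ and equals $I$ at $W=W'$, so it is invertible for $W$ near $W'$. It maps $W'$ into $W$ and ${W'}^\perp$ into $W^\perp$, hence $L_WW'=W$ for such $W$. In particular, $\Gr_{\infty,\infty}(H)$ is open and closed in $\Gr(H)$.

\section{The space of Fredholm pairs}

Two closed subspaces $V,W$ form a {\em Fredholm pair} when $\dim (V\cap W)$ and $\codim(V+W)$ are both finite, and then
\[
\ind(V,W):=\dim (V\cap W)-\codim(V+W).
\]
Equivalently, the addition map $V\times W\rightarrow H$ is a Fredholm operator with this index. In particular, $V+W$ is closed. If one member of a Fredholm pair lies in $\Gr_{\infty,\infty}(H)$, so does the other, and we denote by $\Fp^*_k(H)$ the set of such pairs with index $k\in\Z$. By (\ref{near}), the addition maps can be seen locally as a continuous family of operators on a fixed space. Therefore the disjoint sets $\Fp^*_k(H)$ are open in $\Gr(H)\times\Gr(H)$.

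For the classifying spaces of the infinite unitary and orthogonal groups we use the usual model
\begin{equation}
\label{model}
\varinjlim_n \Gr_n(\K^{2n}) = \begin{cases} BU & \mbox{if } \K=\mathbb{C},\\ BO & \mbox{if } \K=\mathbb{R}.\end{cases}
\end{equation}
Here $\Gr_n(\K^{2n})$ is the Grassmannian of $n$-dimensional subspaces of $\K^{2n}$, and the limit is taken along the maps $X\mapsto (0)\oplus X\oplus\K\subset\K\oplus\K^{2n}\oplus\K$.

\begin{thm}
\label{main}
The spaces $\Fp^*_k(H)$, $k\in\Z$, are all homeomorphic, and each of them is homotopy equivalent to $BU$ when $\K=\mathbb{C}$, to $BO$ when $\K=\mathbb{R}$. In particular, they are the connected components of their union.
\end{thm}

We prove this in the next section, beginning with the case in which $W$ is held fixed.

\section{The Fredholm Grassmannian}
\label{fred}

Choose an orthonormal basis $(e_j)_{j\in\Z}$ of $H$, let $W_n$ be the closed span of $\set{e_j}{j<n}$, and set
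\[
\F_k:=\set{V\in\Gr(H)}{(V,W_0)\mbox{ is a Fredholm pair of index }k}.
\]
Adding a line to $W$ either adds a line to $V\cap W$ or adds a line to $V+W$, and leaves the other space unchanged. So if one of the pairs $(V,W_n)$ is Fredholm they all are, and
\begin{equation}
\label{index}
\ind(V,W_n)=\ind(V,W_0)+n, \quad n\in\Z.
\end{equation}
The shift $Se_j:=e_{j-1}$ takes $W_1$ to $W_0$, so $V\mapsto SV$ is an isometry of $\F_k$ onto $\F_{k+1}$.

For $n\geq0$, let $E_n\cong\K^{2n}$ be the span of $\set{e_j}{-n\leq j<n}$. If $X$ is a subspace of $E_n$, the pair $(X\oplus W_n^\perp,W_n)$ has index $\dim X$. Hence (\ref{index}) gives
\[
\G_n:=\set{V\in\F_0}{W_n^\perp\subset V\subset W_{-n}^\perp}=\set{X\oplus W_n^\perp}{X\subset E_n,\ \dim X=n}.
\]
Thus $\G_n$ is a copy of $\Gr_n(\K^{2n})$, and the inclusion $\G_n\subset\G_{n+1}$ is $X\mapsto X\oplus\K e_n$. The union $\G$ of the spaces $\G_n$, endowed with the inductive limit topology, is therefore the space (\ref{model}).

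\begin{prop}
\label{equiv}
The inclusion $\iota:\G\rightarrow\F_0$ is a homotopy equivalence.
\end{prop}

The proof takes the next three paragraphs.

\paragraph{An open covering.}
For $n\geq 0$, set
\[
\mathcal{U}_n:=\set{V\in\F_0}{V\cap W_{-n}=(0),\ V+W_n=H}.
\]
The first condition says that $P_{W_{-n}^\perp}$ is bounded below on $V$, because its restriction to $V$ has the closed range $(V+W_{-n})\cap W_{-n}^\perp$. The second says that $P_{W_n}$ is transverse to $V$. By Lemma \ref{cont}, $\mathcal{U}_n$ is open in $\F_0$.

Every $V\in\F_0$ lies in $\mathcal{U}_n$ for large $n$. Indeed, the spaces $V\cap W_{-n}$ are finite dimensional and decrease to $(0)$, while the spaces $V+W_n$ are closed, have finite codimension, and increase to a dense subspace. Since $\F_0$ is a metric space, there is a locally finite partition of unity $(\varphi_n)_{n\geq 0}$ on it, with $\varphi_n$ supported in $\mathcal{U}_n$.

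\paragraph{The deformation.}
For $t\in[0,1]$ and $V\in\F_0$, define
\begin{equation}
\label{def}
A_t:=I-t\sum_{n\geq0}\varphi_n(V)P_{W_{-n}},\qquad
B_t:=I-t\sum_{n\geq0}\varphi_n(V)P_{W_n^\perp},\qquad
h_t(V):=A_t\bigl(B_t^{-1}V\bigr).
\end{equation}
The operators $A_t$ and $B_t$ depend continuously on $(t,V)$. They are diagonal in the basis $(e_j)$, with entries in $[1-t,1]$. Moreover, $A_t$ is the identity on $W_0^\perp$, and $B_t$ is the identity on $W_0$. For $t<1$ both are invertible and map $W_0$ onto itself, so $h_t(V)\in\F_0$. Clearly $h_0(V)=V$.

Now take $t=1$, and let $N$ be the largest integer with $\varphi_N(V)>0$, so that $V\in\mathcal{U}_N$. Then $A_1$ has kernel $W_{-N}$ and $B_1$ has kernel $W_N^\perp$. The entries of $B_1$ on $W_N$ are at least $\varphi_N(V)$, so $B_1$ restricts to an automorphism of $W_N$. Since $V+W_N=H$, the operator $B_1$ is transverse to $V$, and
\[
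B_1^{-1}V=Y\oplus W_N^\perp,\quad\mbox{where } Y:=(B_1|_{W_N})^{-1}(V\cap W_N),\quad \dim Y=\ind(V,W_N)=N.
\]
If $y\in Y\cap W_{-N}$, then $y=B_1y\in V\cap W_{-N}=(0)$. So $A_1$ maps $Y$ injectively into $A_1W_N= E_N$, and it is the identity on $W_N^\perp$. We conclude that $A_1$ is bounded below on $B_1^{-1}V$, and that
\begin{equation}
\label{end}
h_1(V)=A_1Y\oplus W_N^\perp\in\G_N.
\end{equation}
The hypotheses of Lemma \ref{cont} now hold at every $(t,V)$, first for the preimage and then for the image. Hence $h:[0,1]\times\F_0\rightarrow\F_0$ is continuous.

\paragraph{The homotopy inverse.}
By local finiteness, the integer $N$ in (\ref{end}) is a locally bounded function of $V$. So $h_1$ takes its values locally in a single $\G_n$, and defines a continuous map $r:\F_0\rightarrow\G$. The homotopy $h$ joins the identity of $\F_0$ to $\iota\circ r$.

Next, each $h_t$ maps $\G_n$ into itself. Indeed, let $W_n^\perp\subset V\subset W_{-n}^\perp$. These inclusions pass to $B_t^{-1}V$, because $B_t$ is diagonal and is the identity on $W_{-n}$. They then pass to $h_t(V)$, because $A_t$ is diagonal and is the identity on $W_n^\perp$. As $[0,1]$ is compact, $[0,1]\times\G$ is the inductive limit of the spaces $[0,1]\times\G_n$. Therefore $h$ restricts to a continuous map $[0,1]\times\G\rightarrow\G$, which joins the identity of $\G$ to $r\circ\iota$. This proves Proposition \ref{equiv}.
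\qed

\paragraph{Proof of Theorem \ref{main}.}
The map
\[
\mathrm{GL}(H)\rightarrow\Gr_{\infty,\infty}(H),\quad T\mapsto TW_0,
\]
is continuous and onto. Near $W'=T'W_0$ it has the local section $W\mapsto L_WT'$ given by (\ref{near}), so it is a principal bundle for the stabilizer of $W_0$. Its base is a metric space, which is contractible (Proposition \ref{contr}). A locally trivial principal bundle over a contractible paracompact space is trivial (see \cite[\S 7]{dol63}). So there is a continuous map $s:\Gr_{\infty,\infty}(H)\rightarrow\mathrm{GL}(H)$ with $s(W)W_0=W$. By Lemma \ref{cont},
\[
\F_k\times\Gr_{\infty,\infty}(H)\rightarrow\Fp_k^*(H),\quad (V,W)\mapsto(s(W)V,W),
\]
is a homeomorphism, with inverse $(V,W)\mapsto(s(W)^{-1}V,W)$. The shift identifies $\F_k$ with $\F_0$, so every $\Fp^*_k(H)$ is homeomorphic to $\F_0\times\Gr_{\infty,\infty}(H)$. By Proposition \ref{equiv}, this product is homotopy equivalent to $\G$.
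\qed

\section{Compact perturbations}

Given $V_0\in\Gr_{\infty,\infty}(H)$, let $\Gr_{\mathrm{c}}(V_0,H)$ be the set of $V\in\Gr(H)$ such that $P_V-P_{V_0}$ is compact. Its analytic structure is defined by the charts $K\mapsto\graf K$, where $K:V\rightarrow V^\perp$ is compact.

For $V$ in this set, the projections $V\rightarrow V_0$ and $V_0\rightarrow V$ are inverse to each other modulo compact operators. So the first one is Fredholm, which means that $(V,V_0^\perp)$ is a Fredholm pair. Let $\Gr_{\mathrm{c},k}(V_0,H)$ be the open and closed subset on which this pair has index $k$.

\begin{thm}
The spaces $\Gr_{\mathrm{c},k}(V_0,H)$, $k\in\Z$, are all analytically diffeomorphic, and each of them is homotopy equivalent to $BU$ when $\K=\mathbb{C}$, to $BO$ when $\K=\mathbb{R}$. In particular, their $i$-th homotopy group is $\pi_{i-1}(U)$, respectively $\pi_{i-1}(O)$, for $i\geq 1$.
\end{thm}

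\proof
Choose the basis of section \ref{fred} so that $W_0^\perp=V_0$. Then $\Gr_{\mathrm{c},k}(V_0,H)=\Gr_{\mathrm{c}}(V_0,H)\cap\F_k$. Since $P_{SV}=SP_VS^*$ and $P_{SV_0}-P_{V_0}$ has rank one, the shift maps $\Gr_{\mathrm{c},k}(V_0,H)$ onto $\Gr_{\mathrm{c},k+1}(V_0,H)$. In the charts at $V$ and $SV$ it is the linear isomorphism $K\mapsto SKS^{-1}$, whence the first claim.

The space $\Gr_{\mathrm{c},0}(V_0,H)$ contains $\G$, so the proof of Proposition \ref{equiv} applies to it once we know that each $h_t$ maps it into itself. For $t=1$ this follows from (\ref{end}). For $t<1$ we have $h_t(V)=TV$, with $T$ invertible and $TV_0=V_0$. By (\ref{proj}), $P_{TV}-P_{TV_0}$ is compact whenever $P_V-P_{V_0}$ is.
\qed

\appendix

\section{Appendix - Contractibility}

The following fact is usually deduced from Kuiper's theorem. The direct proof below follows Kuiper's strategy \cite{kui65}, with subspaces in place of operators: a compact family is first made constant on an infinite dimensional subspace, and then contracted by an infinite repetition.

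\begin{prop}
\label{contr}
The space $\Gr_{\infty,\infty}(H)$ is contractible.
\end{prop}

\proof
This space is a metrizable Banach manifold, with charts given by the graphs of bounded operators $V\rightarrow V^\perp$. Such a manifold is contractible if it is connected and its homotopy groups vanish (see \cite[Theorem 15 and its Corollary]{pal66}). So it is enough to deform each non-empty compact subset $\mathcal{K}$ to a point. Any deformation in $\Gr(H)$ will do, because $\Gr_{\infty,\infty}(H)$ is open and closed. Enlarging $\mathcal{K}$, we may assume that it is invariant under $V\mapsto V^\perp$.

\medskip

\noindent{\sc Claim.} There is a closed infinite dimensional subspace $Z$ with $\|P_ZP_V\|<1$ for all $V\in\mathcal{K}$.

\medskip

Cover $\mathcal{K}$ by balls of radius $1/2$ centered at $V_0,\dots,V_{m-1}\in\mathcal{K}$, and set $V_{j+m}:=V_j$. Choose inductively orthonormal vectors $v_j\in V_j$, $j\geq0$, such that
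\begin{equation}
\label{small}
\sum_{i<j}|\langle P_Vv_i,v_j\rangle|\leq2^{-j-3}\quad\mbox{for all }V\in\mathcal{K}.
\end{equation}
This is possible because an orthonormal sequence in $V_j\cap\{v_0,\dots,v_{j-1}\}^\perp$ tends weakly to zero, and does so uniformly against the compact set $\set{P_Vv_i}{V\in\mathcal{K},\ i<j}$.

Let $Z$ consist of the vectors $z=\sum_j c_jv_j$ whose coefficients are constant on each block $\ell m\leq j<(\ell+1)m$. If $\|z\|=1$, then $|c_j|^2\leq1/m$, and the sum of the numbers $|c_j|^2$ over any residue class modulo $m$ is $1/m$. Given $V\in\mathcal{K}$, the numbers $\langle P_Vv_j,v_j\rangle$ are non-negative, and they are at least $1/2$ on some residue class. So by (\ref{small}),
\[
\|P_Vz\|^2=\langle P_Vz,z\rangle\geq\frac{1}{2m}-\frac{2}{m}\sum_{j\geq1}2^{-j-3}=\frac{1}{4m}.
\]
The same inequality for $V^\perp$ gives $\|P_ZP_V\|^2=\|P_VP_Z\|^2\leq1-1/(4m)$, which proves the claim.

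\medskip

Split $Z$ orthogonally as $Z_-\oplus Z_+$, with both summands infinite dimensional. In analogy with (\ref{def}), set
\[
g_t(V):=(I-tP_{Z_-})\bigl((I-tP_{Z_+})^{-1}V\bigr),\quad t\in[0,1],\ V\in\mathcal{K}.
\]
For $t<1$ both operators are invertible. For $t=1$, the claim shows that both are bounded below on $V$ and on $V^\perp$. So the self-adjoint operator $I-P_{Z_+}$ is transverse to $V$, and $I-P_{Z_-}$ is bounded below on the preimage $(V\cap Z_+^\perp)\oplus Z_+$. By Lemma \ref{cont}, $g$ is continuous. It deforms $V$ to $X_V\oplus Z_+$, where $X_V$ is a closed subspace of $E:=Z^\perp$.

We now represent each closed subspace by the reflection in it, a self-adjoint involution. Let $J=J_V$ be the reflection of $E$ in $X_V$, and let $\sigma$ be the exchange of the two summands of $E\oplus E$. By the claim, $E\neq(0)$. So we can identify $Z$ isometrically with a countably infinite sum of copies of $E\oplus E$, in such a way that $P_{Z_+}-P_{Z_-}$ becomes $\sigma\oplus\sigma\oplus\cdots$. Then $g_1(V)$ is represented by $J\oplus\sigma\oplus\sigma\oplus\cdots$ on $H=E\oplus E\oplus E\oplus\cdots$.

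The reflections $R=\pm(J\oplus-J)$ anticommute with $\sigma$, so $(\cos\theta)\,\sigma+(\sin\theta)\,R$, $0\leq\theta\leq\pi/2$, is a path of reflections from $\sigma$ to $R$. Using such a path in all the blocks at once, we obtain norm continuous homotopies
\begin{align*}
J\oplus\sigma\oplus\sigma\oplus\cdots\ &\simeq\ J\oplus(-J\oplus J)\oplus(-J\oplus J)\oplus\cdots\\
&=\ (J\oplus-J)\oplus(J\oplus-J)\oplus\cdots\ \simeq\ \sigma\oplus\sigma\oplus\cdots
\end{align*}
of maps defined on $\mathcal{K}$. The last map does not depend on $V$.
\qed

\end{document}
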